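\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\ag}{\mathfrak a}
\newcommand{\sg}{\mathfrak s}
\newcommand{\tg}{\mathfrak t}
\newcommand{\ug}{\mathfrak u}
\newcommand{\kg}{\mathfrak k}
\newcommand{\spg}{\mathfrak{sp}}
\newcommand{\glg}{\mathfrak{gl}}
\newcommand{\slg}{\mathfrak{sl}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\dif}{\mathrm d}
\newcommand{\ep}{\varepsilon}
\newcommand{\we}{\wedge}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\title[Unimodular hypersymplectic Lie algebras]{Unimodular hypersymplectic
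Lie algebras and their classification in dimension eight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.} We show that, in every dimension, a unimodular
hypersymplectic Lie algebra is obtained from a nilpotent one by means of
commuting semisimple derivations. We then classify, up to equivalence, all
hypersymplectic structures on unimodular eight-dimensional Lie algebras. These
are exactly the eight-dimensional structures with complete metric, and they
give four metrics up to isometry. The list contains non-flat structures on
2-step nilpotent Lie algebras, which disproves a conjecture of Conti and
Gil-Garc\'ia.

\smallbreak\noindent\textbf{MSC.} 17B30, 53C26, 53C30, 53C50.

\section{Introduction}

A hypersymplectic manifold carries a neutral metric together with a complex
structure and a product structure which are parallel, skew-adjoint and
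anticommute. These manifolds, introduced by N.~Hitchin in \cite{H}, are the
split analogues of hyperk\"ahler manifolds. They are Ricci-flat, and in
dimension $4n$ their holonomy lies in $\mathrm{Sp}(2n,\RR)$.

In \cite{An}, A.~Andrada classified the hypersymplectic structures on
4-dimensional Lie algebras. In higher dimensions there are several general
constructions \cite{AD,NB,BB,CG}. In dimension 8, I.~Bajo and E.~Sanmart\'in
\cite{BS} classified the structures whose complex structure is abelian; their
Lie algebras are nilpotent of step at most 3 (see \cite{AD}). To our knowledge
this is the only class that has been classified in that dimension. It does not
contain the 4-step examples of G.~Bazzoni, A.~Gil-Garc\'ia and A.~Latorre
\cite{BGL}. In \cite{CG}, D.~Conti and A.~Gil-Garc\'ia construct examples of
arbitrarily large step, and they conjecture that every 2-step nilpotent
hypersymplectic Lie algebra is flat.

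Our aim is to carry the classification of \cite{An} over to all unimodular Lie
algebras of dimension 8, with no assumption on the complex structure. This
class contains the Lie algebra of every 8-dimensional group with a lattice. We
will see that it also consists precisely of the structures whose metric is
complete.

We begin in \S3 with a result valid in all dimensions: every unimodular
hypersymplectic Lie algebra is a modification of a nilpotent one, and the two
simply connected groups are isomorphic as hypersymplectic manifolds
(Theorem~\ref{reduction}). In \S4 we show that on a nilpotent 8-dimensional
Lie algebra the Levi-Civita connection is strictly triangular.

In \S5 we prove the main result, Theorem~\ref{main}. Up to equivalence there
are six families of nilpotent structures and one family of non-nilpotent ones.
In \S6 we show that they give exactly four metrics up to isometry: the flat
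one, two symmetric ones, and one which is not locally symmetric. As an
illustration, the list contains the 2-step nilpotent Lie algebra with basis of
1-forms $x_1,x_2,y_1,y_2,u,z_2,w_1,w_2$ and non-zero differentials
\begin{equation}\label{twostep}
\dif y_2=x_1\we x_2,\qquad \dif w_1=x_2\we y_1-x_1\we u,\qquad
\dif w_2=-x_1\we z_2 .
\end{equation}
The metric
$g=2\bigl(x_2\cdot w_1-x_1\cdot w_2+y_2\cdot(u-y_2)-y_1\cdot z_2\bigr)$
is hypersymplectic and not flat, so the conjecture of \cite{CG} is false. We
finish with a nilpotent example of dimension 40 whose holonomy is not solvable.
It shows that the triangular form of \S4 does not exist in all dimensions.

We do not classify the non-unimodular 8-dimensional structures, that is, the
incomplete ones.

\section{Preliminaries}

All Lie algebras are real and finite dimensional. A {\em hypersymplectic
structure} $\{J,E,g\}$ on $\g$ consists of a complex structure $J$, a product
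structure $E$ with $JE=-EJ$, and a metric $g$ with
$g(J\cdot,J\cdot)=g=-g(E\cdot,E\cdot)$, such that the forms $g(J\cdot,\cdot)$,
$g(E\cdot,\cdot)$ and $g(JE\cdot,\cdot)$ are closed. Equivalently, $J$ and $E$
are parallel for the Levi-Civita connection $\nabla$. An {\em equivalence} is a
Lie algebra isomorphism preserving $J$, $E$ and $g$.

We use the description of \cite[\S3]{An}, written in the usual tensor product
form. Let $V$ be the $(+1)$-eigenspace of $E$, and let $\omega$ be the
restriction of $g(J\cdot,\cdot)$ to $V$, which is non-degenerate. We identify
$\g$ with $V\oplus V=V\otimes\RR^2$ by writing $X=\theta_1X+J\theta_2X$ with
$\theta_iX\in V$. Then
\[ g(X,Y)=\omega(\theta_2X,\theta_1Y)-\omega(\theta_1X,\theta_2Y). \]
For $h,k\in\RR^2$ we put $h\times k=h_1k_2-h_2k_1$ and
\[ \theta_h=h_1\theta_1+h_2\theta_2,\qquad \sigma_h=\theta_h^*\omega,\qquad
\g_h=\ker\theta_h\quad(h\ne0). \]
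If $h\times k\neq0$, then $\g=\g_h\oplus\g_k$. The forms $\sigma_h$ span the
same 3-dimensional space $\mathcal W$ as the three closed forms above. The
endomorphisms of $\g$ which annihilate $\mathcal W$ are the elements of
$\spg(V)$, acting diagonally. Hence $\nabla$ is a linear map $A:\g\to\spg(V)$,
and
\begin{equation}\label{bracket} [X,Y]=A_XY-A_YX. \end{equation}
Conversely, any linear map $A:V\oplus V\to\spg(V)$ for which \eqref{bracket}
satisfies the Jacobi identity defines a hypersymplectic Lie algebra.
Equivalences are the symplectic isomorphisms of $V$ which intertwine the maps
$A$.

For $X\in\g_h$ we have $\theta_h[X,Y]=A_X\theta_hY$. Therefore
\begin{equation}\label{quot}
\g_h\text{ is a subalgebra, and }A|_{\g_h}\text{ is its representation on }
\g/\g_h\cong V.
\end{equation}
In particular the curvature $R(X,Y)=[A_X,A_Y]-A_{[X,Y]}$ vanishes on each
$\g_h\times\g_h$. Thus there is a symmetric bilinear map
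$\Omega:V\times V\to\spg(V)$ such that
\begin{equation}\label{curv}
R(X,Y)=\Omega(\theta_kX,\theta_lY)-\Omega(\theta_lX,\theta_kY)
\qquad\text{whenever }k\times l=1.
\end{equation}
By the first Bianchi identity, $\omega(\Omega(v_1,v_2)v_3,v_4)$ is totally
symmetric. We denote the corresponding quartic polynomial on $V$ by $Q$.

Finally, the left-invariant metric on the simply connected group is complete if
and only if all solutions of $\dot X=-A_XX$ are defined on $\RR$.

\section{Hypersymplectic structures on unimodular Lie algebras}

The following notion is adapted from the modifications of Riemannian
solvmanifolds in \cite{GW}.

\begin{defi}
Let $\n$ be a hypersymplectic Lie algebra. Let $\tg\subset\spg(V)$ be an
abelian algebra of semisimple derivations of $\n$, and let $D:\n\to\tg$ be a
linear map vanishing on $[\n,\n]+\tg\n$. The {\em modification} of $\n$ by $D$
is the same vector space, with the same $J,E,g$, and with the bracket
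\[ [X,Y]=[X,Y]_\n+D_XY-D_YX. \]
\end{defi}

\begin{lem}\label{modif}
A modification $\g$ of $\n$ is a hypersymplectic Lie algebra. The simply
connected groups of $\g$ and $\n$ are isomorphic as hypersymplectic manifolds.
If $\n$ is nilpotent, then $\g$ is unimodular.
\end{lem}

\begin{proof}
The map $X\mapsto X+D_X$ identifies $\g$ with a subalgebra of $\n\rtimes\tg$.
Its bracket has the form \eqref{bracket} with $A=A^\n+D$, so $\g$ is
hypersymplectic.

Let $N$ and $T$ be the simply connected groups of $\n$ and $\tg$. The map $D$
integrates to a $T$-invariant homomorphism $\Phi:N\to T$. The graph of $\Phi$
is a subgroup of $N\rtimes T$ with Lie algebra $\g$. It acts simply
transitively on $N$ and preserves the structure.

Finally, $D_X$ is traceless and $Y\mapsto D_YX$ has square zero. Hence $\ad_X$
has the same trace in $\g$ and in $\n$.
\end{proof}

We recall some facts on the algebraic hull $\hat\kg$ of a solvable subalgebra
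$\kg\subset\glg(M)$ (see \cite[\S\S7, 8, 10]{Bo}). One has
$[\hat\kg,\hat\kg]=[\kg,\kg]$ and $\hat\kg=\tg\ltimes\ug$, where $\ug$ is the
ideal of nilpotent elements and $\tg$ is the Lie algebra of any maximal torus.
The dimension of $\tg$ is the rank of the additive group generated by the
weights of $\kg$ on $M\otimes\CC$. Moreover $\hat\kg=\kg+\tg$, since the
right-hand side is algebraic.

\begin{thm}\label{reduction}
A hypersymplectic Lie algebra is unimodular if and only if it is a modification
of a nilpotent hypersymplectic Lie algebra.
\end{thm}

This is an analogue of L.~Auslander's theorem on simply transitive affine
groups \cite{Au}. Step 2 below is the classical relative invariant argument for
flat connections (see \cite{He}). Step 1 is what makes one torus serve all the
subalgebras $\g_h$ at the same time.

\begin{proof}
One implication is Lemma~\ref{modif}. Let $\g$ be unimodular. Since it is
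symplectic, it is solvable \cite{Chu,LM}. Let $\g$ act on
$M=\g^*\oplus\mathcal W$ by
\[ X\varphi=-\varphi\circ\ad_X\quad(\varphi\in\g^*),\qquad
X\sigma=\iota_X\sigma\in\g^*\quad(\sigma\in\mathcal W). \]
This is a representation because the forms in $\mathcal W$ are closed. It is
faithful because some of them are non-degenerate. We regard $\g$ as a
subalgebra of $\glg(M)$, and we let $\ag$ and $\ag_h$ be the hulls of $\g$ and
$\g_h$.

Every $B\in\ag$ normalizes $\g$, maps $M$ into $\g^*$, and acts on $\g^*$ by
the dual of $\ad_B|_\g$, because these conditions define an algebraic Lie
algebra containing $\g$. Put $\sg=\{S\in\ag:S\mathcal W=0\}$, so that
$\g\cap\sg=0$. For $S\in\sg$, $X\in\g$ and $\sigma\in\mathcal W$ we have
\[ \iota_{[S,X]}\sigma=S(X\sigma)=-\sigma(X,[S,\cdot\,]). \]
Thus $\sg$ acts faithfully on $\g$ by derivations which lie in $\spg(V)$.

\smallskip\noindent{\em Step 1: $\ag=\g\oplus\sg$.}
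A non-zero integer combination of the weights of $\g$ vanishes on $\g_h$ for at
most one line $\RR h$. Call $h$ {\em generic} if it lies on none of these
countably many lines. For generic $h$, the weights of $\g$ and of $\g_h$
generate groups of the same rank. Hence a maximal torus of $\ag_h$ is maximal
in $\ag$, and $\ag=\g+\ag_h$. Since $\g_h$ annihilates $\sigma_h$, so does
$\ag_h$.

Now let $B\in\ag$. For generic $h$ we get $B\sigma_h=\iota_X\sigma_h$ for some
$X\in\g$ depending on $h$. In particular $B\sigma_h$ vanishes on $\g_h$. Write
\[ B\sigma_h=\varphi_1(h)\circ\theta_1+\varphi_2(h)\circ\theta_2, \]
where the $\varphi_i$ are quadratic forms in $h$ with values in $V^*$. Then
$h_2\varphi_1(h)=h_1\varphi_2(h)$ for generic $h$, and hence identically. So
$\varphi_i(h)=h_i\,\xi(h)$ with $\xi:\RR^2\to V^*$ linear. Choose $Y\in\g$ with
$\xi(h)=\omega(\theta_hY,\cdot)$ for all $h$. Then $B\sigma_h=\iota_Y\sigma_h$
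for all $h$, that is, $B-Y\in\sg$.

\smallskip\noindent{\em Step 2: $\sg$ contains a maximal torus of $\ag$.}
Fix a generic $h$ and some $k$ with $h\times k\ne0$, and put
$\sigma'=\sigma_{h+k}-\sigma_h-\sigma_k$. Let $\g_h^0\subset\g^*$ be the
annihilator of $\g_h$. For $X\in\g_h$ we have
$X\sigma'=\omega(\theta_kX,\theta_h\cdot)$, so $X\mapsto X\sigma'$ is an
isomorphism $\g_h\to\g_h^0$. The connected group $G_h\subset\mathrm{GL}(M)$
with Lie algebra $\g_h$ therefore preserves the affine space
$\mathbb A=\sigma'+\g_h^0$, and the orbit of $\sigma'$ is open in $\mathbb A$.

For $p\in\mathbb A$, let $\Delta(p)$ be the determinant, in fixed bases, of the
map $\g_h\to\g_h^0$, $X\mapsto Xp$. By \eqref{quot}, $\g_h$ acts on $\g/\g_h$,
and hence on $\g_h^0$, with trace zero. As $\g$ is unimodular, it also acts on
$\g_h$ with trace zero. So the polynomial $\Delta$ is $G_h$-invariant. Being
constant and non-zero on an open orbit, it is a non-zero constant. Thus all
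orbits are open, and $G_h$ is transitive on $\mathbb A$.

Let $\tg$ be a maximal torus of $\ag_h$. It acts semisimply on
$\RR\sigma'\oplus\g_h^0$ and maps this space into $\g_h^0$, so it annihilates a
point of $\mathbb A$. After conjugating by $G_h$ we may assume that
$\tg\sigma'=0$. Write an element of $\tg$ as $Y+S$ with $Y\in\g$ and $S\in\sg$.
Then $Y\sigma_h=0$ gives $Y\in\g_h$, and $Y\sigma'=0$ gives $Y=0$. Hence
$\tg\subset\sg$.

\smallskip\noindent{\em Step 3.}
Write $\ag=\tg\ltimes\ug$, and let $D:\g\to\tg$ be the projection along $\ug$.
It vanishes on $[\ag,\ag]=[\g,\g]$, which contains $[\tg,\g]$. Define
\[ [X,Y]_\n=[X,Y]-D_XY+D_YX. \]
The right-hand side equals $[X-D_X,Y-D_Y]$ and lies in $\ker D$. Therefore
$X\mapsto X-D_X$ embeds $\n=(\g,[\,,]_\n)$ as a subalgebra of $\ug$, and $\n$
is a nilpotent Lie algebra. It is hypersymplectic, with connection $A-D$. The
elements of $\tg$ are semisimple derivations of $\n$, and $\g$ is the
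modification of $\n$ by $D$.
\end{proof}

\section{Connections on nilpotent 8-dimensional Lie algebras}

In this section $\g$ is a nilpotent hypersymplectic Lie algebra and
$\dim V=4$. By \eqref{quot}, $A_X$ is nilpotent whenever $X$ lies in some
$\g_h$, that is, whenever $X$ is a decomposable tensor.

\begin{lem}\label{parallel}
There is a non-zero $v\in V$ such that $A_Xv=0$ for all $X\in\g$.
\end{lem}

\begin{proof}
Let $Z\neq0$ be central, and put $F=A_Z$ and $u_k=\theta_kZ$. By
\eqref{bracket},
\begin{equation}\label{central} A_Xu_k=F\theta_kX\qquad(X\in\g,\ k\in\RR^2).
\end{equation}
If $F=0$, any non-zero $u_k$ will do. Suppose that $F\ne0$. Then $u_k\neq0$ for
all $k\ne0$, so $U=\{u_k:k\in\RR^2\}$ is a plane.

Let $k\times l=1$. Since $\omega(A_Xu_k,u_l)=\omega(A_Xu_l,u_k)$, equation
\eqref{central} gives $\omega(Fu_l,\theta_kX)=\omega(Fu_k,\theta_lX)$. The
vectors $\theta_kX$ and $\theta_lX$ can be prescribed independently. Hence
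$FU=0$ and $FV\subset U^\perp$.

For $a\in V$ let $X_a\in\g_k$ be the element with $\theta_lX_a=a$. By
\eqref{curv},
\begin{equation}\label{AF} [A_{X_a},F]=R(X_a,Z)=-\Omega(a,u_k). \end{equation}
Applying this to $u_k$ gives $\Omega(u_k,u_k)a=0$ for all $a$ and $k$, and so
$\Omega(U,U)=0$. Applying it to $u_l$ then gives $F^2=0$.

Suppose that $U$ is Lagrangian. Then $A_{X_a}$ preserves $U$, is nilpotent and
kills $u_k$. Hence $Fa=A_{X_a}u_l\in\RR u_k$. This holds for every $k\neq0$, so
$F=0$, a contradiction.

Thus $V=U\oplus U^\perp$, and $F=c\,\omega(v,\cdot)v$ with $c\ne0$ and
$0\neq v\in U^\perp$. Put $\Psi a=A_{X_a}v$. As $A_XU\subset\RR v$, we have
$\Psi a\in U^\perp$. Therefore
\begin{equation}\label{psi}
\omega(\Psi a,v)=0\quad\Longrightarrow\quad\Psi a\in\RR v
\quad\Longrightarrow\quad\Psi a=0,
\end{equation}
the last step because $A_{X_a}$ is nilpotent. By \eqref{AF}, the form
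\[ T(a,b,b')=c^{-1}\omega([A_{X_a},F]b,b')
=\omega(v,b)\,\omega(\Psi a,b')+\omega(v,b')\,\omega(\Psi a,b) \]
is totally symmetric. Clearly $T(b,v,v)=0$, so
$0=T(v,v,b)=\omega(v,b)\,\omega(\Psi v,v)$ for all $b$. By \eqref{psi},
$\Psi v=0$. It follows that $0=T(v,a,b)=T(a,v,b)=\omega(v,b)\,\omega(\Psi a,v)$,
and hence $\Psi=0$. So $A_Xv=0$ for $X\in\g_k$, and $k$ was arbitrary.
\end{proof}

Given linear coordinates $x,y,z,w$ on $V$ with $\omega=x\we w+y\we z$, we write
$\partial_x,\dots,\partial_w$ for the dual basis. We put $x_i=x\circ\theta_i$
and $x_a=a_1x_1+a_2x_2$ for $a\in\RR^2$, and likewise for $y,z,w$. The eight
forms $x_i,y_i,z_i,w_i$ are a basis of $\g^*$, and they determine $\{J,E,g\}$.
We use the convention $\dif\varphi(X,Y)=-\varphi([X,Y])$.

\begin{prop}\label{triangular}
There are such coordinates and forms $\gamma,\delta,\ep,\eta\in\g^*$ for which
\begin{equation}\label{struct}
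\begin{aligned}
\dif x_i&=0,& \dif z_i&=\delta\we y_i+\ep\we x_i,\\
\dif y_i&=\gamma\we x_i,\qquad&
\dif w_i&=\ep\we y_i-\gamma\we z_i+\eta\we x_i\qquad(i=1,2).
\end{aligned}
\end{equation}
Equations of this form define a hypersymplectic Lie algebra if and only if
there are constants $q_0,\dots,q_4,r$ such that
\begin{equation}\label{K}
\begin{aligned}
K_\gamma&:=\dif\gamma&&=r\,x_1\we x_2,\\
K_\delta&:=\dif\delta&&=q_4\,y_1\we y_2+q_3\,\xi+q_2\,x_1\we x_2,\\
K_\ep&:=\dif\ep+\gamma\we\delta&&=q_3\,y_1\we y_2+q_2\,\xi+q_1\,x_1\we x_2,\\
K_\eta&:=\dif\eta+2\gamma\we\ep&&=q_2\,y_1\we y_2+q_1\,\xi+q_0\,x_1\we x_2-r\zeta,
\end{aligned}
\end{equation}
where $\xi=x_1\we y_2-x_2\we y_1$ and $\zeta=x_1\we z_2-x_2\we z_1$. In that
case $Q=\sum_i\binom4iq_i\,x^{4-i}y^i-4r\,x^3z$.
\end{prop}

\begin{proof}
Take $v$ from Lemma~\ref{parallel}, and let $\bar A:\g\to\slg(v^\perp/\RR v)$
be the induced map. A linear space of nilpotent $2\times2$ matrices has
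dimension at most one. Suppose that $\bar A(u\otimes a)$ and
$\bar A(u'\otimes a')$ are non-zero. Choose $u''$ such that
$\bar A(u''\otimes a)$ and $\bar A(u''\otimes a')$ are both non-zero. In the
sequence
\[ \bar A(u\otimes a),\quad\bar A(u''\otimes a),\quad
\bar A(u''\otimes a'),\quad\bar A(u'\otimes a'), \]
consecutive terms span a space of nilpotent matrices, so they are proportional.
Hence $\bar A(\g)$ kills a line in $v^\perp/\RR v$. Choose the coordinates so
that $v=\partial_w$ and this line is spanned by $\partial_z$. Then $A$ is
strictly triangular. As $\dif\theta_i=-A\we\theta_i$, we obtain \eqref{struct},
where $\gamma,\delta,\ep,\eta$ are the entries of $-A$.

The forms $K_\gamma,K_\delta,K_\ep,K_\eta$ are the corresponding entries of
$-R$, so that
\[ \omega(Ru,u)=K_\eta\,x(u)^2+2K_\ep\,x(u)y(u)+K_\delta\,y(u)^2
-2K_\gamma\,x(u)z(u). \]
Thus all second derivatives of $Q$ lie in $\spn\{x^2,xy,y^2,xz\}$. This forces
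$Q$ to have the stated form, and then \eqref{K} is \eqref{curv}. Conversely,
\[ \dif^2y_i=K_\gamma\we x_i,\quad\dif^2z_i=K_\delta\we y_i+K_\ep\we x_i,\quad
\dif^2w_i=K_\ep\we y_i-K_\gamma\we z_i+K_\eta\we x_i. \]
These vanish when \eqref{K} holds, because $\xi\we x_i=-x_1\we x_2\we y_i$,
$\xi\we y_i=-y_1\we y_2\we x_i$ and $\zeta\we x_i=-x_1\we x_2\we z_i$.
\end{proof}

The symplectic coordinate changes which preserve the flag
$\RR\partial_w\subset\spn\{\partial_z,\partial_w\}$ are the products of
$w\mapsto w+cx$, which does not alter \eqref{struct}, and of the following
ones. The last column gives the new forms.
\[
\begin{array}{lll}
(T_0)&(x,y,z,w)\mapsto(sx,ty,z/t,w/s)&
\ (t\gamma/s,\ \delta/t^2,\ \ep/(st),\ \eta/s^2)\\
(T_1)&y\mapsto y+\lambda x,\ \ w\mapsto w-\lambda z&
\ (\gamma,\ \delta,\ \ep-\lambda\delta,\ \eta-2\lambda\ep+\lambda^2\delta)\\
(T_2)&z\mapsto z+\nu y&\ (\gamma,\ \delta,\ \ep+\nu\gamma,\ \eta)\\
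(T_3)&z\mapsto z+\mu x,\ \ w\mapsto w+\mu y&
\ (\gamma,\ \delta,\ \ep,\ \eta+2\mu\gamma)
\end{array}
\]
When $\delta=0$ we may also apply to $(y,z)$ any matrix in
$\mathrm{SL}(2,\RR)$. The same matrix then acts on $(\gamma,\ep)$.

The forms that we will meet are mostly of the shape
\begin{equation}\label{shape}
\gamma=x_a,\qquad\delta=x_d,\qquad\ep=x_e+y_f,\qquad\eta=x_j+y_k+z_l,
\end{equation}
with $a,d,e,f,j,k,l\in\RR^2$. Rewriting the new forms in the new coordinates,
we find the following action on these vectors:
\begin{equation}\label{action}
\begin{array}{ll}
(T_0)&(a,l)\mapsto\frac t{s^2}(a,l),\quad(d,f)\mapsto\frac1{st^2}(d,f),\quad
(e,k)\mapsto\frac1{s^2t}(e,k),\quad j\mapsto\frac1{s^3}j;\\[3pt]
(T_1)&e\mapsto e-\lambda(d+f),\quad k\mapsto k-2\lambda f,\quad
j\mapsto j-\lambda(k+2e)+\lambda^2(d+2f);\\[2pt]
(T_2)&e\mapsto e+\nu a,\quad k\mapsto k-\nu l;\\[2pt]
(T_3)&j\mapsto j+\mu(2a-l).
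\end{array}
\end{equation}

\section{Unimodular hypersymplectic 8-dimensional Lie algebras}

Let $\Sigma=\{(\cos\phi,\sin\phi):0\le\phi<\pi\}$, which contains one generator
of each line in $\RR^2$. For $a\in\Sigma$ put $a'=(-a_2,a_1)$. Throughout,
$\kappa=\pm1$, and vector parameters range over $\RR^2$ unless they are
restricted.

\begin{thm}\label{main}
Up to equivalence, the unimodular hypersymplectic Lie algebras of dimension $8$
are the following. The nilpotent ones are given by \eqref{struct} with:
\begin{enumerate}
\item[(N1)] $\gamma=0$ and $\delta,\ep,\eta\in\spn\{x_1,x_2,y_1,y_2\}$. The
tensor $\eta\otimes x^2+2\ep\otimes xy+\delta\otimes y^2$ is taken up to linear
changes of $(x,y)$.

\item[(N2)] $\gamma=\delta=\ep=0$, \ $\eta=y_1+\kappa z_2$.

\item[(N3)] $\gamma=0$, \ $\delta=\alpha y_l+\beta x_l$, \
$\ep=x_e+\beta y_l$, \ $\eta=x_j+y_k+z_l$. Here $l\in\Sigma$, \ $j,k\in\RR l'$,
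and one of the following holds:
\begin{enumerate}
\item[(a)] $\alpha=\pm1$, $\beta=0$, and $j$ is taken up to sign;
\item[(b)] $\alpha=0$, $\beta=1$, and $e\in\RR l'$;
\item[(c)] $\alpha=\beta=0$, $|e|=1$, $j$ is taken up to sign, and $j=0$ if
$l\times(k+2e)\ne0$.
\end{enumerate}

\item[(N4)] $\gamma=x_1$, \ $\delta=0$, \ $\ep=\kappa x_2$, \
$\eta=x_j+y_k+z_l$. Here $j$ is taken up to sign and modulo
$\spn\{k+(0,2\kappa),\,l-(2,0)\}$.

\item[(N5)] $\gamma=x_a$, \ $\delta=(\tau-2)x_a$, \ $\ep=x_e+\tau y_a$, \
$\eta=x_j+y_k+\tau z_a$. Here $a\in\Sigma$, $\tau\in\RR$ and $e\in\RR a'$.
Moreover $k\in\RR a'$ if $\tau\ne0$; \ $j\in\RR a'$ if $\tau\ne2$; and $j=0$ if
$\tau=0$ and $a\times(k+2e)\ne0$.

\item[(N6)] $\gamma=x_a$, \ $\delta=(1-\rho)x_f$, \ $\ep=y_f$, \
$\eta=x_j+y_k+\rho z_a$. Here $\rho=\pm\sqrt2$, the vectors $a,f\in\Sigma$ are
distinct, and $j\in\RR f$.
\end{enumerate}
The non-nilpotent ones are given by:
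\begin{enumerate}
\item[(S)] $\dif x_i=0$, \ $\dif w_i=x_j\we x_i$, \ $\dif y_i=\chi\we z_i$, \
$\dif z_i=\kappa\,\chi\we y_i$, where one of the following holds:
\begin{enumerate}
\item[(a)] $j=0$, and either $\chi=x_a$ with $a\in\Sigma$, or $\chi=x_1+cw_2$
with $c\ne0$;
\item[(b)] $j\in\Sigma$, and either $\chi=x_a$ with $a\ne0$, or
$\chi=x_a+cw_j$ with $c\ne0$ and $a\in\RR j'$. If $\kappa=1$, then $\chi$ is
taken up to sign.
\end{enumerate}
\end{enumerate}
Apart from the identifications indicated, these structures are pairwise
inequivalent.
\end{thm}

\begin{proof}
In the nilpotent case we solve \eqref{K}. We write a 1-form as
$\varphi=x_{\varphi^x}+y_{\varphi^y}+z_{\varphi^z}+w_{\varphi^w}$, with
$\varphi^x,\dots,\varphi^w\in\RR^2$.

\medskip
{\bf Case (A): $\g$ is nilpotent and $\gamma=0$.}

Let $U=\spn\{\partial_z,\partial_w\}$, and let $N\subset U$ be the span of the
images of the $A_Y$ with $Y\in U\oplus U$. We have $r=0$, so by \eqref{K} the
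forms $\dif\delta,\dif\ep,\dif\eta$ vanish when contracted with such a $Y$.
Hence $A$ vanishes on $[Y,X]=A_YX$ for all $X$, that is, on $N\oplus N$. In
particular $N\neq U$.

\smallskip
(A1) $N=0$. Then $\delta,\ep,\eta\in\spn\{x_i,y_i\}$. Such forms are closed, so
\eqref{K} holds with $Q=0$. This is (N1).

\smallskip
(A2) $\dim N=1$. After a linear change of $(x,y)$ and the dual change of
$(w,z)$, we have $N=\RR\partial_w$. Then $\delta,\ep\in\spn\{x_i,y_i\}$ and
$\eta=x_j+y_k+z_l$ with $l\ne0$. Since $\delta$ and $\ep$ are closed, \eqref{K}
reduces to
\[ \delta\we y_l+\ep\we x_l=q_0\,x_1\we x_2. \]
Modulo $x_l$ this gives $\delta=\alpha y_l+\beta x_l$. It then gives
$\ep=\beta y_l+x_e$ and $q_0=e\times l$.

Suppose that $\delta=\ep=0$, and use $\mathrm{SL}(2,\RR)$ on $(y,z)$. If
$k\times l=0$ we can make $l=0$, and we are in (N1). Otherwise, using also
$(T_0)$, we arrange that $k=(1,0)$ and $l=(0,\kappa)$, where $\kappa$ is the
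sign of $k\times l$. Then $(T_1)$ and $(T_3)$ remove $j$. This is (N2).

Suppose that $(\delta,\ep)\neq0$. By $(T_0)$ we take $l\in\Sigma$, which leaves
the changes with $t=s^2$. They multiply $\alpha,\beta,e,k,j$ by
$s^{-6},s^{-5},s^{-4},s^{-4},s^{-3}$ respectively. The changes $(T_2)$ and
$(T_3)$ add arbitrary multiples of $l$ to $k$ and $j$, and do nothing else. The
change $(T_1)$ replaces $\beta$ by $\beta-\lambda\alpha$; when $\alpha=0$ it
acts by \eqref{action} with $a=0$ and $d=f=\beta l$. The cases $\alpha\ne0$, \
$\alpha=0\ne\beta$ and $\alpha=\beta=0$ give (a), (b) and (c) of (N3).

\medskip
{\bf Case (B): $\g$ is nilpotent and $\gamma\ne0$.}

\smallskip
(B1) {\em The forms $\gamma,\delta,\ep,\eta$ do not involve $w_1,w_2$.}
Let $Y\in\RR\partial_w\oplus\RR\partial_w$, and write $\dot\varphi=\varphi(Y)$.
By \eqref{struct},
\[ \iota_Y\dif\varphi=
x_{\dot\gamma\varphi^y+\dot\ep\varphi^z+\dot\eta\varphi^w}
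+y_{\dot\delta\varphi^z+\dot\ep\varphi^w}-z_{\dot\gamma\varphi^w}. \]
All the forms in \eqref{K} vanish when contracted with $Y$. From $K_\gamma$ we
get $\dot\gamma\gamma^w=0$ for every $Y$, so $\gamma^w=0$. From $K_\delta$ and
$K_\ep$ we then get
\begin{gather}
\dot\delta\delta^z+\dot\ep\delta^w=0,\qquad
\dot\ep\delta^z+\dot\eta\delta^w=0,\label{w1}\\
\dot\delta\gamma^z=0,\qquad
\dot\delta\ep^z+\dot\ep\ep^w=\dot\delta\gamma^y,\qquad
\dot\ep\ep^z+\dot\eta\ep^w=\dot\delta\gamma^x.\label{w2}
\end{gather}
Suppose that $\delta^w\ne0$, and take $Y$ with $\dot\delta\ne0$. By \eqref{w1},
$\dot\ep=\lambda\dot\delta$ and $\dot\eta=\lambda\dot\ep$ for some $\lambda$.
By \eqref{w2}, $\gamma^z=0$ and $\gamma^x=\lambda\gamma^y$. But now
$K_\gamma=\gamma\we x_{\gamma^y}$ contains the term
$y_{\gamma^y}\we x_{\gamma^y}$, so $\gamma^y=0$. Thus $\gamma=0$, a
contradiction.

Hence $\delta^w=0$, and \eqref{w2} gives $\ep^w=0$. Finally
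$\iota_YK_\eta=x_{\dot\eta\eta^w}$, so $\eta^w=0$. For each of our four forms
we therefore have
\begin{equation}\label{dphi}
\dif\varphi=\gamma\we x_{\varphi^y}+\delta\we y_{\varphi^z}+\ep\we x_{\varphi^z}.
\end{equation}

\smallskip
(B2) {\em Reduction to the shape \eqref{shape}.}
The $y\we z$ part of $K_\delta$ is $z_{\delta^z}\we y_{\delta^z}$, so
$\delta^z=0$.

Suppose that $c=\gamma^z\ne0$. The $x\we z$ part of $K_\gamma$ is
$z_c\we x_{\gamma^y}+z_{\ep^z}\we x_c$, so $\gamma^y=-\ep^z\in\RR c$. Using
$(T_2)$ we may assume that $\gamma^y=\ep^z=0$. The $y\we z$ and $x\we z$ parts
of $K_\ep$ are then $z_c\we y_{\delta^y}$ and $z_c\we x_{\ep^y+\delta^x}$. So
$\delta^y=0$ and $\ep^y=-\delta^x$. The $x\we y$ part of $K_\gamma$ is now
$x_{\delta^x}\we y_c+x_c\we y_{\delta^x}$, so $\delta^x=0$. Thus $\delta=0$ and
$\ep\in\spn\{x_1,x_2\}$. The change $(y,z)\mapsto(z,-y)$ replaces $\gamma$ by
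$\ep$, and it leads either to Case (A) or to $\gamma^z=0$.

We may therefore assume that $\gamma^z=0$. As in (B1), $K_\gamma$ gives
$\gamma^y=0$. So $\gamma=x_a$ with $a\ne0$, and $r=0$. The $x\we z$ part of
$K_\ep$ is $z_{\ep^z}\we x_{\ep^z}$, so $\ep^z=0$. The $x\we y$ part of $K_\ep$
is then $x_a\we y_{\delta^y}$. It must be a multiple of $\xi$, which is not
decomposable, so $\delta^y=0$. We have reached \eqref{shape}.

By \eqref{dphi}, conditions \eqref{K} now say that $q_2=q_3=q_4=0$, that
\begin{equation}\label{q}
q_1=a\times(d+f),\qquad q_0=a\times k+e\times l+2\,a\times e,
\end{equation}
and that
\begin{equation}\label{key}
x_d\we y_l+x_{2a-l}\we y_f=q_1\,\xi.
\end{equation}
In solving \eqref{key} we use the identity
$x_l\we y_f-x_f\we y_l=(l\times f)\,\xi$.

\smallskip
(B3) $d=f=0$. Then \eqref{key} holds and $\delta=0$. If $a\times e=0$, a change
of $(y,z)$ leads to Case (A). Otherwise, $\mathrm{SL}(2,\RR)$ and $(T_0)$ bring
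$(\gamma,\ep)$ to $(x_1,\kappa x_2)$, where $\kappa$ is the sign of
$a\times e$. The changes which fix the line $\RR\partial_w$ and keep this form
are generated by $(T_1)$, $(T_3)$, $w\mapsto w+cx$ and
$(x,w)\mapsto(-x,-w)$. By \eqref{action} we obtain (N4).

\smallskip
(B4) $(d,f)\ne0$ and $q_1=0$. Then $d+f\in\RR a$ and
$d\otimes l=(l-2a)\otimes f$. The second relation means that
$(d,f)=m\,(l-2a,\,l)$ for some $m\neq0$. Then $d+f=2m(l-a)$, so $l=\tau a$ for
some $\tau\in\RR$.

There is a unique change $(T_0)$ which makes $a\in\Sigma$ and $m=1$. For each
$\lambda$ there is a unique $\nu$ such that $(T_1)$ followed by $(T_2)$ makes
$e\in\RR a'$. Once $e\in\RR a'$, these combined changes replace $k$ by
$k-2\tau^2\lambda a$, and they replace $j$ by $j-\lambda(k+2e)$ modulo $a$.
Lastly, $(T_3)$ adds $\mu(2-\tau)a$ to $j$. This gives (N5).

\smallskip
(B5) $q_1\ne0$. By \eqref{key}, $l$ and $f$ are independent, and there is
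$m\ne0$ such that
\[ d=-mf,\qquad 2a-l=ml,\qquad q_1=m\,(l\times f). \]
On the other hand, \eqref{q} gives $q_1=\frac12(1+m)(1-m)\,(l\times f)$. Hence
\eqref{key} holds exactly when $(1+m)^2=2$. With $\rho=1+m$ we get $l=\rho a$,
$d=(1-\rho)f$ and $a\times f\ne0$.

There is a unique change $(T_0)$ which makes $a,f\in\Sigma$. There are unique
$\lambda,\nu$ which make $e=0$, and then a unique $\mu$ which makes
$j\in\RR f$. This gives (N6).

\smallskip
In all six families $\gamma\in\spn\{x_i\}$, \ $\delta,\ep\in\spn\{x_i,y_i\}$ and
$\eta\in\spn\{x_i,y_i,z_i\}$. Hence the Lie algebras obtained are indeed
nilpotent.

\medskip
{\bf Case (C): $\g$ is not nilpotent.}

By Theorem~\ref{reduction}, $\g$ is the modification of a nilpotent algebra
$\n$ by some $D\ne0$. We may take $\tg=D(\n)$. Then $V=V_0\oplus W$
orthogonally, where $V_0$ is the common kernel of $\tg$ and $W=\tg V\neq0$.
Since $D$ vanishes on $W\oplus W$, we also have $V_0\ne0$. So $V_0$ and $W$ are
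symplectic planes, and $\tg=\RR S$ with $S\in\slg(W)$ semisimple.

Let $A$ now denote the connection of $\n$, so that $[S,A_X]=A_{SX}$. If
$X\in V_0\oplus V_0$, then $A_X$ commutes with $S$. It is nilpotent by
Proposition~\ref{triangular}, so it vanishes on $W$. If $Y\in W\oplus W$, then
$A_Y$ maps $V_0$ into $W$ and $W$ into $V_0$, by comparison of the eigenvalues
of $S$.

Let $u\in W\otimes\CC$ be an eigenvector of $S$. For $v\in V_0$ and
$b\in\RR^2$ we have $A_{u\otimes b}v=\psi(v,b)\,u$, with $\psi$ bilinear. Hence
\[ [v\otimes a,\,u\otimes b]_\n=-\psi(v,b)\,u\otimes a. \]
As $\n$ is nilpotent, taking $b=a$ shows that $\psi=0$. So $A_Y$ vanishes on
$V_0$ for $Y\in W\oplus W$. Being in $\spg(V)$, it then vanishes on $W$ too.

Thus $\n$ is the product of $\n_0=V_0\oplus V_0$ and the abelian algebra
$W\oplus W$. The space $A(\n_0)\subset\slg(V_0)$ consists of nilpotent
matrices. So in suitable coordinates on $V_0$ we have $\dif x_i=0$ and
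$\dif w_i=\eta\we x_i$. The condition $\dif\eta\in\RR\,x_1\we x_2$ forces
$\eta=x_j$. We may choose $y,z$ and scale $S$ so that $y\circ S=z$ and
$z\circ S=\kappa y$. Then $D=-\chi\otimes S$, where $\chi=x_a+w_b$ is any
non-zero closed form on $\n_0$. Closedness means that $j\times b=0$. These are
the equations in (S).

The intersection of the lower central series of $\g$ is $W\oplus W$. Hence an
equivalence preserves $W$ and $V_0$. The element $S$ is conjugate in
$\mathrm{SL}(W)$ to $-S$ if and only if $\kappa=1$. So the invariants are
$\kappa$ and the pair $(\n_0,\chi)$, with $\chi$ taken up to sign when
$\kappa=1$. If $j=0$, all of $\mathrm{SL}(V_0)$ acts on $\chi$, and we get (a).
If $j\ne0$, a unique scaling of $x$ makes $j\in\Sigma$. Only $w\mapsto w+cx$
remains, and we get (b).

\medskip
{\bf Inequivalence of the nilpotent structures.}

Let $V'\subset V$ be the common kernel of the $A_X$. Let $V''\subset V'$ consist
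of the vectors $v$ such that $A$ vanishes on $v\otimes\RR^2$. In (N1) we have
$\dim V''\ge2$. In the other families $V''=\RR\partial_w$, and $\dim V'$ equals
$3$ in (N2), $2$ in (N3), and $1$ in (N4)--(N6).

In (N1) the form $\omega(A_Xv,v')$ descends to $V/V''$, which is a quotient of
the $(x,y)$-plane. An equivalence induces an isomorphism between these
quotients, and it lifts to a linear change of $(x,y)$ matching the two tensors.
Conversely, every linear change of $(x,y)$ extends to a symplectic change of
coordinates on $V$.

In the remaining families an equivalence preserves $\RR\partial_w$. For (N2)
and (N4), the changes fixing this line were examined in (A2) and (B3). In (N3)
the plane $\spn\{\partial_z,\partial_w\}$ is $V'$. In (N4)--(N6), consider the
span of $\partial_w$ and of all vectors $A_Xv$ with either $v\in\ker x$ or
$X\in\ker x\oplus\ker x$. It is $\RR\partial_w$ in (N4), and it is
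$\spn\{\partial_z,\partial_w\}$ in (N5) and (N6), where $(d,f)\neq0$. The last
two families are distinguished by $q_1$.

So in (N3), (N5) and (N6) an equivalence preserves the flag. It is therefore a
product of $(T_0)$--$(T_3)$ and $w\mapsto w+cx$. The effect of these changes
was determined in (A2), (B4) and (B5), and it leaves only the identifications
stated.
\end{proof}

\begin{rem}
Without unimodularity, neither solvability nor the triangular form survives.
Let $V=P\oplus P^*$ with $P=\RR^2$, and identify $P\otimes\RR^2$ with
$\glg(P)$. Let $A$ be the standard representation of $\glg(P)$ on $V$, extended
by zero on $P^*\otimes\RR^2$. This defines a flat hypersymplectic structure on
$\glg(2,\RR)\ltimes(P^*\oplus P^*)$.
\end{rem}

\section{Hypersymplectic metrics on the associated Lie groups}

\subsection{Curvature and completeness}
For every nilpotent structure in Theorem~\ref{main} we found that
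$Q=q_0x^4+4q_1x^3y$. By Case (A) and \eqref{q}, the coefficients are as follows.
\[
\begin{array}{c|c|c|c|c|c}
&\text{(N1), (N2)}&\text{(N3)}&\text{(N4)}&\text{(N5)}&\text{(N6)}\\ \hline
q_0&0&e\times l&k_2-\kappa l_1+2\kappa&a\times(k+(2-\tau)e)&a\times k\\
q_1&0&0&0&0&(2-\rho)\,a\times f
\end{array}
\]
The structures (S) are modifications of structures of type (N1), so they are
flat.

\begin{thm}\label{metrics}
Let $G$ be a simply connected $8$-dimensional Lie group with a left-invariant
hypersymplectic structure. Its metric is complete if and only if $G$ is
unimodular. Up to isometry there are exactly four such complete metrics:
\begin{enumerate}
\item[(i)] the flat metric;
\item[(ii)] two symmetric metrics, with $Q=x^4$ and $Q=-x^4$;
\item[(iii)] one metric with $\nabla R\ne0$ and $\nabla^2R=0$. It is the metric
of all the structures {\rm(N6)}, and of no other structure in the list.
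\end{enumerate}
\end{thm}

\begin{proof}
Suppose that the metric is complete. Then the flat torsion-free connection
induced on each $\g_h$ is complete. For such a connection on a Lie algebra, all
the maps $Y\mapsto\nabla_YX$ are traceless \cite{He,Se}. Let $X\in\g_h$. As
$A_X$ is traceless on $V$, \eqref{bracket} shows that $\ad_X$ is traceless on
$\g_h$, and \eqref{quot} shows that it is traceless on $\g/\g_h$. The $\g_h$
span $\g$, so $\g$ is unimodular.

Conversely, let $\g$ be unimodular. By Theorem~\ref{reduction} and
Lemma~\ref{modif} we may assume that it is one of (N1)--(N6). The equation
$\dot X=-A_XX$ reads
\[ \dot x_i=0,\quad\dot y_i=\gamma x_i,\quad\dot z_i=\delta y_i+\ep x_i,\quad
\dot w_i=\ep y_i-\gamma z_i+\eta x_i. \]
Each right-hand side involves only the preceding variables. Hence the solutions
are polynomials, and the metric is complete.

Two complete, simply connected, analytic pseudo-Riemannian manifolds are
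isometric if some linear isometry between tangent spaces matches all the
tensors $\nabla^mR$, $m\geq 0$ \cite[Ch.~VI, \S7]{KN}. Here
$\nabla_XQ=4q_1\gamma(X)\,x^4$. Also $\nabla^2Q=0$, since $x$ and $\gamma$ are
parallel.

If $q_1=0$, the metric is symmetric, and scaling $x$ brings $Q$ to $0$ or
$\pm x^4$. The two signs are not isometric, because $g(R(X,Y)Y,X)$ is a
universal non-zero multiple of $q_0\,\bigl((x_1\we x_2)(X,Y)\bigr)^2$. Both
signs occur in (N3).

If $q_1\ne0$, we choose symplectic coordinates in which $q_0x+4q_1y$ is the new
$y$ and $x$ is unchanged. Then $Q=x^3y$ and $\nabla Q=x_b\otimes x^4$ with
$b\ne0$. The group $\mathrm{SL}(2,\RR)$, acting on the second factor of
$V\otimes\RR^2$, preserves $g$ and $R$, and it is transitive on the non-zero
vectors $b$. So all these metrics are isometric.
\end{proof}

The holonomy algebra is the smallest subspace of $\spg(V)$ which contains the
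curvature operators and is stable under all $\ad A_X$ \cite[Ch.~X, \S4]{KN}. In
terms of quadratic forms, it is $\RR x^2$ in case (ii) and $\spn\{x^2,xy\}$ in
case (iii). In particular it is always abelian.

\subsection{Two-step nilpotent Lie algebras}

\begin{thm}
There is a non-flat $2$-step nilpotent hypersymplectic Lie algebra of dimension
$4n$ if and only if $n\ge2$. It can be chosen so that the group has a lattice.
\end{thm}

\begin{proof}
In (N4) take $\gamma=x_1$, $\ep=x_2$ and $\eta=y_2$. Then
$\dif y_2=x_1\we x_2=-\dif z_1$, so $u=z_1+y_2$ is closed, and \eqref{struct}
becomes \eqref{twostep}. The right-hand sides of \eqref{twostep} involve only
closed forms, so the algebra is 2-step nilpotent. On the other hand,
\[ K_\eta=\dif y_2+2\,x_1\we x_2=3\,x_1\we x_2\ne0. \]
The structure constants are integers, so there is a lattice by Malcev's
criterion. Products with $\RR^{4n-8}$ give the higher dimensions. In dimension
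4 the nilpotent structures are flat \cite{An}.
\end{proof}

\subsection{Higher dimensions}
Theorem~\ref{reduction} holds in every dimension, but Proposition~\ref{triangular}
does not. The construction below is modelled on the Gibbons--Hawking ansatz
with a linear potential. It uses a well-known two-dimensional space of
nilpotent $3\times3$ matrices which cannot be triangularized.

\begin{prop}
There is a nilpotent hypersymplectic Lie algebra of dimension $40$, with
rational structure constants, whose holonomy algebra is not solvable.
\end{prop}

\begin{proof}
Let $P=\RR^2$ and $F=\RR\oplus P$. For $p\in P$ define endomorphisms of $F$ by
$n_p(s,b)=(0,sp)$ and $m_p(s,b)=(p\times b,0)$. They satisfy
\begin{equation}\label{nm}
n_pn_{p'}=m_pm_{p'}=0,\qquad m_pn_{p'}+m_{p'}n_p=0.
\end{equation}
Put $W=F\oplus F^*$ and $L=P\oplus W\oplus P^*$, with the metric
$\langle\,,\rangle$ given by the duality pairings. Let $C$ be the symmetric
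trilinear form on $L$ whose only non-zero components are
$C(p,f,f^*)=f^*((n_p+m_p)f)$, for $p\in P$, $f\in F$ and $f^*\in F^*$. Define
$C_a\in\glg(L)$ by $\langle C_ab,c\rangle=C(a,b,c)$.

Define a linear map $\ell:L\to\glg(L)$ as follows. Every $\ell_a$ kills
$P\oplus P^*$, and $\ell_a=0$ for $a\in P^*$. For $p\in P$ we set
$\ell_p|_W=n_p\oplus m_p^{T}$. For $a,b\in W$ we set $\ell_ab=C_ab\in P^*$. Then
$\ell_a+\ell_a^*=C_a$. By \eqref{nm}, each $\ell_a$ annihilates the form $C$,
and $\ell_p\ell_{p'}=0$.

The only non-zero brackets $[a,b]=\ell_ab-\ell_ba$ are $[p,a]=\ell_pa$, with
$p\in P$ and $a\in W$. The invariance of $C$ gives
$[\ell_p,\ell_a]=\ell_{\ell_pa}$. So $L$ is a nilpotent Lie algebra, and $\ell$
is a representation of it by nilpotent endomorphisms.

Let $\g=L^4$, with $L$-valued 1-forms $\vartheta,u,v,t$ and equations
\[ \dif\vartheta=-\ell_\vartheta\we\vartheta,\quad
\dif u=-\ell_\vartheta\we u,\quad\dif v=-\ell_\vartheta\we v,\quad
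\dif t=\ell_\vartheta^*\we t+C_u\we v. \]
This is the semidirect product of $L$ with a 2-step nilpotent algebra, on which
$L$ acts by derivations because $C$ is invariant. It is nilpotent, rational and
of dimension $40$.

Put $V=L\oplus L$ with
$\omega((a,b),(a',b'))=\langle a,b'\rangle-\langle a',b\rangle$. Define
$\theta_1=(u,\frac12\vartheta-t)$ and $\theta_2=(\frac12\vartheta+t,v)$, and
let $K=\ell_\vartheta-\frac12C_\vartheta$, which is skew-adjoint. Since
$C_\varphi\we\psi=-C_\psi\we\varphi$ for $L$-valued 1-forms, the equations of
$\g$ are equivalent to
\[ \dif\theta_i=-A\we\theta_i,\qquad
A=\begin{pmatrix}K+C_t&-C_u\\-C_v&K-C_t\end{pmatrix}\in\g^*\otimes\spg(V). \]
Hence $\g$ is hypersymplectic.

Take $p,p'\in P$ with $p\times p'=1$. Let $X,Y\in\g$ have the single non-zero
components $u(X)=p$ and $v(Y)=p'$. Then $[X,Y]=0$, and
\[ R(X,Y)=[A_X,A_Y]=\operatorname{diag}(C_pC_{p'},\,-C_{p'}C_p). \]
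This operator is not nilpotent, because $C_pC_{p'}$ fixes $(1,0)\in F$.

The holonomy algebra is an ideal in the Lie algebra $\mathfrak l$ generated by
$A(\g)$. If it were solvable, $R(X,Y)$ would lie both in the radical of
$\mathfrak l$ and in $[\mathfrak l,\mathfrak l]$. Such elements are nilpotent
in every finite-dimensional representation \cite[Ch.~I, \S5.3]{Bk}, a
contradiction.
\end{proof}

\begin{thebibliography}{BGL}

\bibitem[An]{An} A.~Andrada, {\em Hypersymplectic four-dimensional Lie
algebras}, arXiv:math/0310462; published as {\em Hypersymplectic Lie algebras},
J. Geom. Phys. 56 (2006).

\bibitem[AD]{AD} A.~Andrada, I.~Dotti, {\em Double products and hypersymplectic
structures on $\RR^{4n}$}, Comm. Math. Phys. 262 (2006).

\bibitem[Au]{Au} L.~Auslander, {\em Simply transitive groups of affine
motions}, Amer. J. Math. 99 (1977).

\bibitem[BS]{BS} I.~Bajo, E.~Sanmart\'in, {\em Hyper-para-K\"ahler Lie algebras
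with abelian complex structures and their classification up to dimension 8},
Ann. Global Anal. Geom. 53 (2018), 543--559.

\bibitem[BGL]{BGL} G.~Bazzoni, A.~Gil-Garc\'ia, A.~Latorre, {\em Symmetric and
skew-symmetric complex structures}, arXiv:2101.11953.

\bibitem[BB]{BB} S.~Benayadi, M.~Boucetta, {\em On para-K\"ahler and
hyper-para-K\"ahler Lie algebras}, J. Algebra 436 (2015).

\bibitem[Bo]{Bo} A.~Borel, {\em Linear algebraic groups}, 2nd ed., Springer,
1991.

\bibitem[Bk]{Bk} N.~Bourbaki, {\em Lie groups and Lie algebras}, Chapters 1--3,
Springer, 1989.

\bibitem[Chu]{Chu} B.-Y.~Chu, {\em Symplectic homogeneous spaces}, Trans. Amer.
Math. Soc. 197 (1974).

\bibitem[CG]{CG} D.~Conti, A.~Gil-Garc\'ia, {\em Pseudo-K\"ahler and
hypersymplectic structures on semidirect products}, arXiv:2310.20660.

\bibitem[GW]{GW} C.~Gordon, E.~Wilson, {\em Isometry groups of Riemannian
solvmanifolds}, Trans. Amer. Math. Soc. 307 (1988).

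\bibitem[He]{He} J.~Helmstetter, {\em Radical d'une alg\`ebre sym\'etrique \`a
gauche}, Ann. Inst. Fourier 29 (1979).

\bibitem[H]{H} N.~Hitchin, {\em Hypersymplectic quotients}, Acta Acad. Sci.
Tauriensis 124, suppl. (1990).

\bibitem[KN]{KN} S.~Kobayashi, K.~Nomizu, {\em Foundations of differential
geometry}, Vols. I and II, Interscience, 1963 and 1969.

\bibitem[LM]{LM} A.~Lichnerowicz, A.~Medina, {\em On Lie groups with
left-invariant symplectic or K\"ahlerian structures}, Lett. Math. Phys. 16
(1988).

\bibitem[NB]{NB} X.~Ni, C.~Bai, {\em Special symplectic Lie groups and
hypersymplectic Lie groups}, Manuscripta Math. 133 (2010).

\bibitem[Se]{Se} D.~Segal, {\em The structure of complete left-symmetric
algebras}, Math. Ann. 293 (1992).

\end{thebibliography}

\end{document}
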